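\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\xT}{\mathcal{T}}
\newcommand{\xG}{\mathcal{G}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\pt}[2]{\langle #1;#2\rangle}
\newcommand{\lev}{\m{lev}}
\newcommand{\rk}{\m{rk}}
\newcommand{\spn}{\m{sp}}
\newcommand{\C}[1]{$\langle#1\rangle$}

\begin{document}

\title{A Decidable Ground-Total Extension of the Computability Path Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Ground-Total Extension of the Computability Path Order}
\institute{}
\maketitle

\begin{abstract}
Superposition and ordered completion need orders that are total on
ground terms, whereas the higher-order path orders that handle
recursive definitions are partial. We show that the $\beta\eta$-normal
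computability path order NCPO extends to a decidable well-order on
ground terms of base type which is closed under contexts and has the
subterm property. This holds under three conditions on the parameters.
The core order with its usual type orders satisfies them, and none of
them can be dropped. The restriction to base types is also necessary:
no term order admissible for $\lambda$-superposition orients G\"odel's
recursor. Totality at base types nevertheless suffices for theorem
proving. We obtain a refutationally complete higher-order superposition
calculus in which rewriting with NCPO-oriented equations, also below
binders, is a simplification.
\end{abstract}

\section{Introduction}

Reduction orders have two roles in automated reasoning. They prove
termination, and they direct the search in completion and
superposition~\cite{BG94}. The second role asks for more: the order
must be contained in a well-order on ground terms that is closed under
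contexts, a property studied as \emph{total termination}~\cite{FZ96}.
For first-order terms, the lexicographic path order serves both
purposes. For simply-typed lambda terms modulo $\beta\eta$, the two
roles have so far been played by different orders.

The orders designed for termination are based on computability. They
include HORPO~\cite{JR07}, the computability path order
CPO~\cite{BJR15}, and their versions for rewriting modulo $\beta\eta$,
NHORPO~\cite{JR15} and Niederhauser and Middeldorp's NCPO~\cite{NM25}.
They orient the definitions of $\m{map}$, $\m{fold}$ and G\"odel's
recursor, but they are not total, and Bentkamp et al.~\cite{B+21} set
HORPO and CPO aside as lacking the properties that superposition
needs. Following early work on normal forms~\cite{JR98}, theorem
provers use first-order orders on encoded lambda terms
instead~\cite{B+21}. The most recent of these are $\lambda$KBO and
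$\lambda$LPO~\cite{BBH25}. There are also orders for lambda-free
terms~\cite{BWW17,BR20}, among them a recent transitive path order that
orients $\m{map}$~\cite{HSTY26}. To our knowledge, no ground-total
order on lambda terms is known that contains a computability-based
order.

The aim of this paper is to construct such an order. Our main result
(Theorem~\ref{thm:main}) states that every instance of NCPO with
\emph{flat} parameters extends to a decidable well-order on the ground
terms of base type. This well-order is closed under contexts, has the
subterm property, and decreases with every rewrite step that NCPO
orients, including steps below binders. The following example shows why
we cannot ask for totality at all types, as the orders of
\cite{B+21,BBH25} do.

\begin{example}\label{exa:app}
Suppose $\succ$ is total on the ground terms of type $a \to a$, that
$u \succ u'$ implies $\m{app}\,u\,t \succ \m{app}\,u'\,t$, and that
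$\m{app}\,u\,t \succ u\,t$ for all ground $u$ and $t$. Let
$g = \lambda x.\,\m{app}\,(\lambda y.x)\,x$, $d = \m{app}\,g\,\m{c}$
and $k = \lambda y.d$. If $g \succ k$ then
$d \succ \m{app}\,k\,\m{c} \succ d$. If $k \succ g$ then
$\m{app}\,k\,d \succ \m{app}\,g\,d \succ g\,d = \m{app}\,k\,d$. So no
such order exists.
\end{example}

Our construction gives each term $h\,u_1 \cdots u_n$ of base type a
countable ordinal: roughly, the first sufficiently critical ordinal
that is closed under $u_1,\dots,u_n$. The main technical step shows
that the closure points of a definable functional of any type are
described \emph{exactly} by a finite, computable vector of ordinals.
Monotonicity and invariance under $\beta\eta$ then come from the
description by closure points, and decidability from the vectors.

Several ingredients have predecessors. Vectors with one ordinal per
type level go back to Howard~\cite{H70,WW12}, and our operator
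$\partial$ resembles his treatment of abstraction. Those assignments
concern one fixed system and decrease under $\beta$-reduction, whereas
ours is invariant under it. The collapsing function is of the usual
Bachmann--Howard kind~\cite{RW93}, and Aczel~\cite{A72} related such
functions to functionals over the ordinals. Obtaining strict
monotonicity from test arguments is an idea from the monotone algebra
approach~\cite{vdP96}. The inclusion of NCPO follows the pattern of
computability proofs~\cite{BJR15}.

The paper is organized as follows. Section~\ref{sec:prelim} recalls
NCPO and defines flatness. Section~\ref{sec:ingredients} provides the
ordinals. The order is defined in Section~\ref{sec:order} and proved
correct in Section~\ref{sec:proof}. Section~\ref{sec:limits} shows that
the restrictions in the main theorem are needed, and
Section~\ref{sec:sup} applies it to superposition. Two longer proofs
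are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

We fix finitely many base types and a finite signature $\xF$. A type
$T = T_1 \to \cdots \to T_n \to a$ with $a$ a base type has
\emph{argument types} $T_1,\dots,T_n$ and \emph{width} $w(T) = n$. Its
\emph{level} $\lev(T)$ is $0$ if $n = 0$ and $1 + \max_j \lev(T_j)$
otherwise. The width and level of a term $s$ are those of its type
$\tau(s)$. Terms are identified modulo $\beta\eta$ and represented by
their $\eta$-long $\beta$-normal forms
$\lambda \bar x.\,h\,u_1 \cdots u_n$, so application and substitution
include normalization. A term is \emph{ground} if it has no free
variables.

A \emph{context} is a normal form with exactly one occurrence of a hole
$\square$ of base type. Filling the hole may capture variables. A
\emph{rule} $\ell \to r$ is a pair of terms of the same type, where
every free variable of $r$ is free in $\ell$. A set $\xR$ of rules
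generates the steps
$C[\ell\sigma\,\bar v] \to_\xR C[r\sigma\,\bar v]$, where the arguments
$\bar v$ lead to base type. These include the steps of Nipkow's
higher-order rewrite systems~\cite{MN98} and the steps on $\eta$-short
forms used in~\cite{NM25}.

A type-indexed relation $R$ on ground terms is \emph{logical} if, at
function types, $u \mathrel{R} u'$ holds exactly when
$u\,v \mathrel{R} u'\,v'$ for all $v \mathrel{R} v'$. We use the
\emph{basic lemma}~\cite{M96}: if a logical relation relates every
constant to itself then it relates every ground term to itself.

NCPO compares $\eta$-short $\beta$-normal forms. Each $f \in \xF$ has an
arity $\m{ar}(f)$, and $f(\bar t)$ denotes $f$ with exactly that many
arguments. In the rules of NCPO, $t\,u$ denotes any other application.
The parameters are as follows.
\begin{itemize}
\item A preorder $\succsim_\xF$ on $\xF$, with strict part $\succ_\xF$
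and equivalence $\simeq_\xF$, and a status
$\m{stat}(f) \in \{\m{lex},\m{mul}\}$ shared by equivalent symbols.
\item A partition of $\xF$ into \emph{big} and \emph{small} symbols such
that $f$ is big whenever $f \succsim_\xF g$ and $g$ is big.
\item For each symbol, a set of \emph{accessible} arguments.
\item A well-founded order $\succ_\xT$ on types such that
$T \to U \succ_\xT U$, and such that $T \to U \succ_\xT V$ implies
$U \succeq_\xT V$ or $V = T \to U'$ with $U \succ_\xT U'$.
\end{itemize}
Further conditions on the parameters are imposed in~\cite{NM25}, but we
do not need them.

\begin{definition}
The parameters are \emph{flat} if
\begin{enumerate}[\upshape(F1)]
\item no base type is above a function type in $\succ_\xT$,
\item all accessible arguments have base type, and
\item every small symbol has width $\m{ar}(f)$ and level at most $1$.
\end{enumerate}
\end{definition}

Condition (F1) holds for the type orders generated by an order on base
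types, which are the ones implemented in~\cite{NM25}. Conditions (F2)
and (F3) are vacuous for the core order, which has neither accessible
arguments nor small symbols. Except in Section~\ref{sec:limits}, the
parameters are assumed to be flat.

\begin{figure}[t]
\centering\small
\begin{tabular}{r@{~~}l}
\C{\xF{\rhd}} & $f(\bar t) >^X v$ if $t_i \unrhd_0 \cdot \geq_\tau v$ for some $i$\\
\C{\xF{=}} & $f(\bar t) >^X g(\bar u)$ if $f \simeq_\xF g$, $f(\bar t) >^X u_j$ for all $j$, and\\
 & \quad $\bar t \mathrel{({>_\tau} \cup {\rhd_0 \cdot \geq_\tau})_{\m{stat}(f)}} \bar u$\\
\C{\xF{\succ}} & $f(\bar t) >^X g(\bar u)$ if $f \succ_\xF g$ and $f(\bar t) >^X u_j$ for all $j$\\
\C{\xF@} & $f(\bar t) >^X u\,v$ if $f(\bar t) >^X u$ and $f(\bar t) >^X v$\\
\C{\xF\lambda} & $f(\bar t) >^X \lambda y.v$ if $f(\bar t) >^{X \cup \{z\}} v[y/z]$\\
\C{\xF\mathcal{V}} & $f(\bar t) >^X y$ if $y \in X$\\[1mm]
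\C{@{\rhd}} & $t\,u > v$ if $t \geq v$ or $u \geq_\tau v$\\
\C{@{=}} & $t\,u > t'\,u'$ if $t = t'$ and $u > u'$, or if each $v \in \{t',u'\}$ satisfies\\
 & \quad $t >_\tau v$ or $u \geq_\tau v$ or $t\,u >_\tau v$\\
\C{@\lambda} & $t\,u > \lambda y.v$ if $t\,u > v[y/z]$\\
\C{@\m{s}} & $t\,u > g(\bar v)$ if $g$ is small and $t\,u >_\tau v_j$ for all $j$\\[1mm]
\C{\lambda{\rhd}} & $\lambda x.t > v$ if $t[x/z] \geq_\tau v$\\
\C{\lambda\eta} & $\lambda x.t > v$ if $t[x/z] \geq_\tau v\,z$\\
\C{\lambda{=}} & $\lambda x.t > \lambda y.v$ if $\tau(x) = \tau(y)$ and $t[x/z] > v[y/z]$\\
\C{\lambda{\neq}} & $\lambda x.t > \lambda y.v$ if $\tau(x) \neq \tau(y)$ and $\lambda x.t > v[y/z]$\\
\C{\lambda\m{s}} & $\lambda x.t > g(\bar v)$ if $g$ is small and $\lambda x.t >_\tau v_j$ for all $j$
\end{tabular}
\caption{A relation containing flat NCPO. No left-hand side is headed
by a variable, and $z$ is always fresh.}
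\label{fig:ncpo}
\end{figure}

We work with the relation in Figure~\ref{fig:ncpo}. There $X$ is a
finite set of variables, $>$ abbreviates $>^\varnothing$, and
$s >_\tau t$ means $s > t$ and $\tau(s) \succeq_\xT \tau(t)$. We write
$s \rhd_0 t$ if $t$ is a proper subterm of $s$ of base type, no
variable bound in $s$ is free in $t$, and no subterm strictly above $t$
is headed by a variable.

For flat parameters, $>_\tau$ contains NCPO as defined in
\cite[Fig.~1]{NM25}. Indeed, the ``nonversatile'' terms allowed there
as left-hand sides are never headed by a variable. The set $X$ is empty
unless the left-hand side has the form $f(\bar t)$. The rules for small
symbols on the left are special cases of our first six rules. Finally,
by (F2) the relations for basic, accessible and structurally smaller
subterms are all contained in $\rhd_0$.

\begin{lemma}\label{lem:types}
If $T \succeq_\xT U$ then the argument types of $U$ form a subsequence
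of those of $T$. If $T \to U \succeq_\xT T \to U'$ then
$U \succeq_\xT U'$.
\end{lemma}

\begin{proof}
The first claim follows by induction on $T$, using (F1) for base types
and the last condition on $\succ_\xT$ otherwise. That condition also
gives the second claim, because $T \to U' \succ_\xT U'$. \qed
\end{proof}

\section{Ingredients of the Order}\label{sec:ingredients}

Let $\Omega$ be the first uncountable ordinal, let
$E(\alpha) = \varepsilon_{\Omega+1+\alpha}$, and let $\Lambda$ be the
least fixed point of $E$. Every $\alpha < \Lambda$ has a unique
hereditary \emph{normal form}. It is a weakly decreasing finite sum in
which each summand is a countable $\varepsilon$-number, $\Omega$, some
$E(\alpha')$, or some $\omega^{\alpha'} > \alpha'$, with $\alpha'$
again in normal form. The countable $\varepsilon$-numbers occurring in
it are the \emph{coefficients} of $\alpha$. We write $\alpha^*$ for the
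largest coefficient, or $0$ if there is none.

A \emph{shift} is a strictly increasing map $\pi$ from the countable
$\varepsilon$-numbers to themselves. It acts on $\Lambda$ by replacing
coefficients. Since normal forms are compared by comparing their parts,
this action is strictly increasing, and hence $\pi\alpha \geq \alpha$.

\begin{definition}
A function with arguments in $\Omega$ or $\Lambda$ and values in
$\Lambda$ is \emph{uniform} if it is weakly increasing, commutes with
all shifts, creates no new coefficients, and the normal form of its
value can be computed from the normal forms of its arguments and the
order of their coefficients.
\end{definition}

The functions $\max$, $+$, the natural sum $\#$, $\omega^{(\cdot)}$
and $E$ are uniform. So are constants without coefficients, left
multiplication by $\omega^\kappa$ for such a constant $\kappa$, and
compositions of uniform functions.

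\begin{lemma}\label{lem:sup}
Let $F$ be uniform and $G(\bar\eta) = \sup_{\xi<\Omega} F(\xi,\bar\eta)$.
Let $\alpha < \Lambda$ have cofinality~$\omega$.
\begin{enumerate}[\upshape(i)]
\item $G$ is uniform.
\item If $F(\xi,\bar\eta) < \alpha$ for all $\xi < \Omega$ then
$G(\bar\eta) < \alpha$.
\item If $F(\xi_0,\bar\eta) < \alpha$ for one countable
$\varepsilon$-number $\xi_0 > \alpha^*$ then $G(\bar\eta) < \alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi$ range over the countable $\varepsilon$-numbers above the
coefficients of $\bar\eta$. Since $F$ commutes with shifts,
$F(\xi,\bar\eta) = A[\xi]$ for a single normal form $A$, which can be
computed with $\xi$ as a formal largest coefficient. If $\xi$ does not
occur in $A$ then the supremum is $A$. Otherwise write $A = B + D + B'$,
where $D$ is the first summand containing $\xi$. As $D[\xi]$ is
additively principal and strictly increasing in $\xi$, the supremum is
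$B + \sup D$. Here $\sup \xi = \Omega$,
$\sup \omega^{A'} = \omega^{\sup A'}$ and $\sup E(A') = E(\sup A')$.
This recursion is effective, commutes with shifts and removes $\xi$.

(ii) Let $\alpha = \sup_n \alpha_n$ with $\alpha_n < \alpha$. If
$G(\bar\eta) \geq \alpha$, choose $\xi_n$ with
$F(\xi_n,\bar\eta) \geq \alpha_n$. Then
$F(\sup_n \xi_n,\bar\eta) \geq \alpha$, a contradiction.

(iii) Given $\xi < \Omega$, take a shift $\pi$ that fixes the
$\varepsilon$-numbers below $\xi_0$ and satisfies $\pi\xi_0 \geq \xi$.
Then $F(\xi,\bar\eta) \leq F(\pi\xi_0,\pi\bar\eta) =
\pi F(\xi_0,\bar\eta) < \pi\alpha = \alpha$. Apply (ii). \qed
\end{proof}

For $\delta < \Lambda$ and $\beta < \Omega$ we define
$\psi(\delta,\beta)$ by recursion on $\delta$. It is the least
$\varepsilon$-number $\gamma > \beta$ such that
\[
\psi(\delta',\beta') < \gamma \quad\text{whenever } \delta' < \delta,\
\delta'^* < \gamma \text{ and } \beta' < \gamma .
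\]
For countable $\gamma$ only countably many pairs $(\delta',\beta')$
are involved, so $\psi(\delta,\beta) < \Omega$. By definition, $\psi$
is weakly increasing in both arguments, and
\begin{equation}\label{eq:psi}
\delta' \leq \delta \text{ and } \beta' < \psi(\delta,\beta)
\quad\text{imply}\quad \psi(\delta',\beta') \leq \psi(\delta,\beta).
\end{equation}
If $\delta^* \leq \beta$, we obtain
\begin{equation}\label{eq:compare}
\psi(\delta,\beta) < \psi(\delta',\beta') \iff
\psi(\delta,\beta) \leq \beta' \ \text{ or }\
\bigl(\delta < \delta' \text{ and } \beta < \psi(\delta',\beta')\bigr).
\end{equation}
Here ``$\Leftarrow$'' holds by definition and ``$\Rightarrow$'' follows
from \eqref{eq:psi}. A \emph{notation} is a normal form whose
coefficients are given as $\psi(\delta,\beta)$ for notations $\delta$
and $\beta$ with $\delta^* \leq \beta < \Omega$. By \eqref{eq:compare},
notations can be compared by recursion on their total size.

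Next we introduce the ordinals that will serve as values of terms. Put
$\psi_0 = \psi$ and $\psi_i(\delta,\beta) = \beta + \omega^\delta$ for
$i \geq 1$.

\begin{definition}
A \emph{vector} is a sequence $a = (a_0,a_1,\dots)$ in $\Lambda$,
almost everywhere zero, with $a_0 < \Omega$ and $a_i^* \leq a_0$ for
all $i$. Given a vector $a$ and $\rho < \Lambda$ with
$\rho^* \leq a_0$, let $\gamma_0,\gamma_1,\dots$ be the sequence with
$\gamma_i = E(\rho+1)$ for all large $i$ and
\[
\gamma_i = \psi_i(\gamma_{i+1},a_i) \quad\text{for all } i \geq 0 .
\]
The countable ordinal $\gamma = \gamma_0$ is called a \emph{point} and
is denoted by $\pt{a}{\rho}$. Its \emph{rank} is $\rk(\gamma) = \rho$.
For a vector $b$ we write $b \ll \gamma$ if $b_i < \gamma_i$ for all $i$.
\end{definition}

For $i \geq 1$, the ordinal $\gamma_i$ has cofinality $\omega$ and
$\gamma_i^* \leq a_0$. The sequence, and hence the rank, depends only
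on $\gamma$. Indeed, $\gamma_1$ is determined by \eqref{eq:compare},
and $\gamma_{i+1}$ is the last exponent in the Cantor normal form of
$\gamma_i$ for $i \geq 1$. Note that $a \ll \pt{a}{\rho}$ and that the
vectors $b \ll \gamma$ are closed under the componentwise maximum
$\vee$. We write $b|_k$ for $(b_0,\dots,b_k,0,\dots)$.

\begin{lemma}\label{lem:points}
Let $\gamma$ be a point.
\begin{enumerate}[\upshape(i)]
\item Let $\beta < \gamma_i$ and $\delta \leq \gamma_{i+1}$, with
$\delta^* \leq \beta$ if $i = 0$. Then
$\psi_i(\delta,\beta) \leq \gamma_i$, strictly if
$\delta < \gamma_{i+1}$.
\item If $a \ll \gamma$ and $\rho \leq \rk(\gamma)$ then
$\pt{a}{\rho} \leq \gamma$, strictly if $\rho < \rk(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i = 0$, part (i) follows from \eqref{eq:psi} and the definition of
$\psi$. For $i \geq 1$ it holds because $\omega^{\gamma_{i+1}}$ is
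additively principal. Part (ii) follows from (i) by downward induction
on $i$, starting where both sequences are constant. \qed
\end{proof}

Finally, we encode the parameters of NCPO. Choose positive integers
$\m{pr}(f)$ such that equivalent symbols get the same number, and
$\m{pr}(f) > \m{pr}(g)$ if $f \succ_\xF g$ or if $f$ is big and $g$ is
small. Let $f$ have argument types $T_1,\dots,T_n$ and arity $k$. For
$p_1,\dots,p_n < \Omega$ put $\mu_j = \Omega \cdot w(T_j) + p_j$ and
form the list
\begin{align*}
&(\m{pr}(f),\ \mu_1,\dots,\mu_n) &&\text{if } \m{stat}(f) = \m{lex},\\
&(\m{pr}(f),\ \omega^{\mu_1} \# \cdots \# \omega^{\mu_k},\
\mu_{k+1},\dots,\mu_n) &&\text{if } \m{stat}(f) = \m{mul}.
\end{align*}
Pad these lists with zeros to a length of at least two that is the same
for all $f$. Let $\rho_f(p_1,\dots,p_n)$ be the ordinal with these
digits in base $\Omega^\omega$. Thus ranks are compared by comparing
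the lists lexicographically. The function $\rho_f$ is uniform and
strictly increasing in each argument, and its values exceed $\Omega$.

\section{The Closure Point Order}\label{sec:order}

For every type $T$ and vector $b$ we add a \emph{test constant}
$\theta_T^b$ of type $T$. Its rank function is
$\rho_\theta(p_1,\dots,p_n) = p_1 \# \cdots \# p_n$, which has
countable values. Let $\xG$ be the set of ground terms over $\xF$ and
the test constants. If $u$ has argument types $T_1,\dots,T_n$ then
$u\,\theta^b$ abbreviates $u\,\theta^b_{T_1} \cdots \theta^b_{T_n}$.

\begin{definition}\label{def:value}
For $u \in \xG$ and a point $\gamma$, let $m(u) = \val{u\,\theta^0}$
and
\[
u \in P_\gamma \iff \val{u\,\theta^b} < \gamma
\text{ for all } b \ll \gamma .
\]
The \emph{value} $\val{h\,u_1 \cdots u_n}$ of a term in $\xG$ of base
type is the least point $\gamma$ such that
\[
u_1,\dots,u_n \in P_\gamma, \qquad
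\rk(\gamma) \geq \rho_h(m(u_1),\dots,m(u_n)),
\]
and, if $h = \theta_T^b$, also $b|_{\lev(T)} \ll \gamma$.
\end{definition}

This is a recursion on the size of normal forms, since $u_j\,\theta^b$
is the body of $u_j$ with constants in place of the bound variables.
The next lemma shows that the least point exists and can be computed.
It is the core of the paper and is proved in the appendix.

\begin{lemma}\label{lem:vector}
For every $u \in \xG$ there is a vector $K(u)$ with $K(u)_0 = m(u)$ and
$K(u)_i = 0$ for $i > \lev(u)$ such that, for all points $\gamma$,
\[
u \in P_\gamma \iff K(u) \ll \gamma .
\]
Moreover,
\begin{equation}\label{eq:value}
\val{h\,u_1 \cdots u_n} = \pt{a}{\rho_h(m(u_1),\dots,m(u_n))},
\end{equation}
where $a$ is the join of $K(u_1),\dots,K(u_n)$ and, if
$h = \theta^b_T$, of $b|_{\lev(T)}$. If all test constants in $u$ have
superscript $0$ then notations for $K(u)$ can be computed from $u$.
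\end{lemma}

Different terms may have the same value. To break ties, let the
\emph{code} of a ground term over $\xF$ of base type be the list of its
heads in prefix order, with de Bruijn indices for bound variables. The
code determines the term, because the types determine the abstractions.
We well-order $\xF \cup \mathbb{N}$ in type $\omega$ and compare codes
first by length and then lexicographically.

\begin{definition}
For ground terms $s$ and $t$ over $\xF$ of base type, $s \succ t$ holds
if $\val{s} > \val{t}$, or if $\val{s} = \val{t}$ and $s$ has the
larger code. We call $\succ$ the \emph{closure point order}.
\end{definition}

\begin{theorem}\label{thm:main}
For flat parameters, $\succ$ is a decidable well-order on the ground
terms of base type. The following hold for all such terms $s$, $t$,
$C[s]$ and $C[t]$.
\begin{enumerate}[\upshape(O1)]
\item If $s \succ t$ and $\tau(s) = \tau(t)$ then $C[s] \succ C[t]$.
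\item If $C \neq \square$ then $C[s] \succ s$.
\item If $\xR \subseteq {>_\tau}$ and $s \to_\xR t$ then $s \succ t$.
\end{enumerate}
\end{theorem}

\begin{example}
At every type, the rules of G\"odel's recursor
\[
\m{rec}(\m{0},U,V) \to U \qquad
\m{rec}(\m{s}(x),U,V) \to V\,x\,\m{rec}(x,U,V)
\]
are oriented by \C{\xF{\rhd}}, \C{\xF@} and \C{\xF{=}}. So all their
ground instances decrease in $\succ$, whatever is substituted for $V$.
The same holds for the usual rules for $\m{app}$, $\m{map}$ and
$\m{fold}$.
\end{example}

\begin{example}
Let $\m{g} : a \to a$ and $u = \lambda y.\,\m{g}\,y$. By
\eqref{eq:value}, $\val{u\,\theta^b} = \psi(E(\rho_\m{g}(p)+1),p)$ with
$p = \psi(E(1),b_0)$. The proof of Lemma~\ref{lem:vector} yields
\[
K(u) = \bigl(m(u),\ \textstyle\sup_{\xi<\Omega} E(\rho_\m{g}(\xi)+1),\
0,\dots\bigr).
\]
A constant function has $K(\lambda y.s) = (\val{s},0,\dots)$. If
$\val{s} > m(u)$ then the two vectors are incomparable. This is how the
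construction avoids Example~\ref{exa:app}.
\end{example}

\section{Correctness Proof}\label{sec:proof}

We first show that values are weakly monotone and that the sets
$P_\gamma$ behave like computability predicates. Let $\sqsubseteq$ be
the logical relation on $\xG$ given at base types by
$\val{s} \leq \val{t}$.

\begin{lemma}\label{lem:mono}
\begin{enumerate}[\upshape(i)]
\item The relation $\sqsubseteq$ is reflexive. Moreover,
$u \sqsubseteq u'$ if and only if
$\val{u\,\bar v} \leq \val{u'\,\bar v}$ for all $\bar v$ in $\xG$.
\item If $u$ has type $T$ and $K(u) \leq b$ componentwise then
$u \sqsubseteq \theta^b_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show $h \sqsubseteq h$ for constants $h$ by induction on their
type. Let $u_j \sqsubseteq u_j'$ for all $j$. The induction hypothesis,
applied to test constants, gives
$\val{u_j\,\theta^b} \leq \val{u_j'\,\theta^b}$ for all $b$. So every
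point that meets the conditions of Definition~\ref{def:value} for
$h\,\bar u'$ meets them for $h\,\bar u$. Reflexivity now follows from
the basic lemma, and it gives the ``only if'' direction. For the
converse, $\bar v \sqsubseteq \bar v'$ implies
$\val{u\,\bar v} \leq \val{u\,\bar v'} \leq \val{u'\,\bar v'}$.

(ii) We use induction on $T$. Let $\gamma = \val{\theta^b_T\,\bar v}$.
Then $K(u) \leq b|_{\lev(T)} \ll \gamma$, so $u \in P_\gamma$. Also
$v_j \in P_\gamma$ for all $j$, so $c = \bigvee_j K(v_j) \ll \gamma$.
By the induction hypothesis $v_j \sqsubseteq \theta^c_{\tau(v_j)}$.
Hence $\val{u\,\bar v} \leq \val{u\,\theta^c} < \gamma$. \qed
\end{proof}

\begin{lemma}\label{lem:closure}
Let $\gamma$ be a point.
\begin{enumerate}[\upshape(i)]
\item If $u,v \in P_\gamma$ then $u\,v \in P_\gamma$.
\item If $f \in \xF$, $\bar u$ is in $P_\gamma$ and
$\rho_f(m(\bar u)) < \rk(\gamma)$ then $\val{f\,\bar u} < \gamma$.
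\item Let $\rk(\gamma) \geq \Omega$. Then $\theta^b_T \in P_\gamma$ for
all $T$ and $b \ll \gamma$. If $u$ has function type and
$u\,v \in P_\gamma$ for all $v \in P_\gamma$ then $u \in P_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $b \ll \gamma$ let $c = b \vee K(v) \ll \gamma$. Raising the
superscript of a test constant only strengthens the conditions in
Definition~\ref{def:value}, so $\theta^b_T \sqsubseteq \theta^c_T$ for
all $T$. Lemma~\ref{lem:mono} gives
$\val{u\,v\,\theta^b} \leq \val{u\,\theta^c} < \gamma$.

(ii) Combine \eqref{eq:value} with Lemma~\ref{lem:points}(ii).

(iii) We use induction on $T$. For $c \ll \gamma$, the arguments in
$\theta^b_T\,\theta^c$ belong to $P_\gamma$ and the rank is countable.
So the value is below $\gamma$, as in (ii). For the second claim, take
$v = \theta^b_T$ for each $b \ll \gamma$. \qed
\end{proof}

Let $\sigma_0$ map every variable of type $T$ to $\theta^0_T$. From now
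on, ground substitutions take their values in $\xG$.

\begin{lemma}\label{lem:context}
Let $s$ and $t$ have the same base type, and let $C$ be a context.
\begin{enumerate}[\upshape(i)]
\item If $\val{s\sigma} \geq \val{t\sigma}$ for all ground $\sigma$ then
$C[s]\sigma \sqsupseteq C[t]\sigma$ for all ground $\sigma$.
\item If $\val{s\sigma} > \val{t\sigma}$ for all ground $\sigma$ then
$m(C[s]\sigma_0) > m(C[t]\sigma_0)$.
\item $m(C[s]\sigma_0) \geq \val{s\sigma_0}$, strictly unless
$C = \lambda\bar x.\square$.
\end{enumerate}
\end{lemma}

\begin{proof}
All parts are proved by induction on $C$. Part (i) follows from
Lemma~\ref{lem:mono}(i). For the other parts, abstractions are handled
by $m((\lambda x.u)\sigma_0) = m(u\sigma_0)$. So let
$C = h\,u_1 \cdots D \cdots u_n$ and $\gamma = \val{C[s]\sigma_0}$.
Note that $h\sigma_0$ is a constant and $D[s]\sigma_0 \in P_\gamma$.
Thus $m(D[s]\sigma_0) < \gamma$, which gives (iii). In the situation
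of (ii), part (i) shows $D[t]\sigma_0 \in P_\gamma$. By the induction
hypothesis and strict monotonicity of the rank functions,
$\val{C[t]\sigma_0}$ has smaller rank than $\gamma$. It is therefore
below $\gamma$ by \eqref{eq:value} and Lemma~\ref{lem:points}(ii). \qed
\end{proof}

The last lemma connects NCPO with values. Its proof, an induction over
the rules of Figure~\ref{fig:ncpo}, is in the appendix.

\begin{lemma}\label{lem:ncpo}
Let $\sigma$ be a ground substitution and let $\bar v$ be arguments in
$\xG$ that take $s$ to base type.
\begin{enumerate}[\upshape(i)]
\item Let $s$ be headed by a function symbol and
$\gamma = \val{s\sigma\,\bar v}$. If $s >_\tau t$, or if
$s = f(\bar t) >^X t$ and $\sigma(X) \subseteq P_\gamma$, then
$t\sigma \in P_\gamma$.
\item If $s >_\tau t$ and $s$ and $t$ have the same width then
$\val{s\sigma\,\bar v} > \val{t\sigma\,\bar v}$.
\item If $s >_\tau t$, $\gamma$ is the value of a term headed by a big
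symbol, and $s\sigma \in P_\gamma$, then $t\sigma \in P_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
The relation $\succ$ is a lexicographic combination of two well-orders,
and codes determine terms. So $\succ$ is a well-order. It is decidable
by Lemma~\ref{lem:vector} and \eqref{eq:compare}. If
$\val{s} > \val{t}$ then (O1) follows from
Lemma~\ref{lem:context}(ii). If $\val{s} = \val{t}$ then
$\val{C[s]} = \val{C[t]}$ by Lemma~\ref{lem:context}(i). As $s$ and $t$
are ground, the code of $C[t]$ arises from that of $C[s]$ by replacing
the code of $s$ with that of $t$, so it is smaller. Property (O2) is
Lemma~\ref{lem:context}(iii). For (O3), Lemma~\ref{lem:ncpo}(ii) shows
that every ground instance of $\ell\sigma\,\bar v$ has a larger value
than the corresponding instance of $r\sigma\,\bar v$. We conclude by
Lemma~\ref{lem:context}(ii). \qed
\end{proof}

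The last argument shows that $m(s\sigma_0)$ decreases along steps from
arbitrary terms $s$. The following consequence was anticipated
in~\cite{NM25} for a suitably adapted order. For flat parameters no
adaptation is needed.

\begin{corollary}\label{cor:long}
If $\xR \subseteq {>_\tau}$ for flat parameters then $\xR$ terminates
on $\eta$-long $\beta$-normal forms.
\end{corollary}

\section{Limits of Totality}\label{sec:limits}

In~\cite{B+21}, a position is \emph{green} if it is reached through
arguments of function symbols, of any type. A term order for
$\lambda$-superposition must be total on all ground terms, be
compatible with green contexts, and make each term larger than its
proper green subterms. Both $\lambda$KBO and $\lambda$LPO have these
properties~\cite{BBH25}.

\begin{theorem}\label{thm:nogo}
Let $T = a \to T_1 \to \cdots \to T_k \to a$ and let $c$ be a ground
term of type $a$. Let $\succ$ be a strict order on ground terms which
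is total at type $T$ and compatible with green contexts. Let $A(F,x)$
be a term of type $a$ with free variables $F : T$ and $x : a$, in which
$F$ occurs exactly once, at a green position. Then there are ground $u$
and $d$ such that $A(u,d) \succeq u\,d\,\bar w$ holds for no ground
$\bar w$.
\end{theorem}

\begin{proof}
Suppose otherwise. Let
$g = \lambda x \bar z.\,A(\lambda y \bar z.x,\,x)$, $d = A(g,c)$ and
$k = \lambda y \bar z.d$. The body of $g$ contains $x$, so $g \neq k$.
If $g \succ k$ then $d = A(g,c) \succ A(k,c) \succeq k\,c\,\bar w = d$
for some $\bar w$. If $k \succ g$ then
$A(k,d) \succ A(g,d) \succeq g\,d\,\bar w = A(k,d)$ for some $\bar w$.
Both are impossible. \qed
\end{proof}

Taking $A(F,x) = \m{rec}(\m{s}(x),\m{0},F)$ shows that no term order
for $\lambda$-superposition orients all ground instances of G\"odel's
recursor, already at the lowest type. If the signature contains a
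function $\m{hd}$ from lists to elements, then
$A(F,x) = \m{hd}(\m{map}(F,\m{cons}(x,\m{nil})))$ and the green subterm
property show the same for $\m{map}$.

We now turn to flatness. Here NCPO is the original order
of~\cite{NM25}.

\begin{theorem}\label{thm:sharp}
For each of \textup{(F1)}, \textup{(F2)} and \textup{(F3)} there is an
instance of NCPO which satisfies the other two conditions, but for
which no well-order on the ground terms of base type satisfies
\textup{(O1)} and \textup{(O3)}.
\end{theorem}

\begin{proof}
Suppose $\succ$ is such a well-order. If $C \neq \square$ and $C[s]$ has
the type of the ground term $s$, then $C[s] \succ s$, as otherwise
$s \succ C[s] \succ C[C[s]] \succ \cdots$. Unless stated otherwise,
symbols are big, have full arity and have no accessible arguments.

(F1) Let $\succ_\xT$ be the least order with $T \to U \succ_\xT U$ and
$a \succ_\xT b \to b$. Take $\m{c} : a$, $\m{g} : b \to b$ of arity
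$0$, $\m{h} : a \to b \to b$, $\m{k} : b \to a$ and $\m{n} : a \to b$,
with $\m{c} \succ_\xF \m{g} \succ_\xF \m{h},\m{k}$. Then
$\m{c} >_\tau \m{g}$, so $\m{h}(\m{c},y) >_\tau \m{g}\,y$. Also
$\m{g} >_\tau \lambda y.\,\m{h}(\m{k}(y),y)$. For $t = \m{n}(\m{c})$ we
get the cycle
$\m{h}(\m{c},t) \succ \m{g}\,t \succ \m{h}(\m{k}(t),t) \succ
\m{h}(\m{c},t)$.

(F2) Let $a \succ_\xT b$. Take $\m{lim} : (b \to a) \to a$ with an
accessible argument, $\m{sel} : a \to b \to a$, $\m{p} : a \to b$ and
$\m{q} : b \to a$. Since $F$ is accessible in $\m{lim}(F)$, we have
$\m{sel}(\m{lim}(F),y) >_\tau F\,y$. Let
$u = \lambda y.\,\m{sel}(\m{q}(y),y)$ and $d = \m{p}(\m{lim}(u))$. Then
$u\,d = \m{sel}(\m{q}(d),d) \succ \m{sel}(\m{lim}(u),d) \succ u\,d$.

(F3) Let $\m{f} : a \to a$ be small of arity $0$ and let
$\m{g} : (a \to a) \to a$. Then $\m{f}\,x >_\tau x$ by \C{@{\rhd}}.
Moreover $\lambda x.x >_\tau \m{f}$ by \C{\lambda\m{s}}, so
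$\m{g}(\lambda x.x) >_\tau \m{g}(\m{f})$. These two rules admit the
cycle
$\m{g}(\lambda x.x) \to \m{g}(\lambda x.\,\m{f}\,x) \to
\m{g}(\lambda x.x)$. \qed
\end{proof}

The last example also shows that Corollary~\ref{cor:long} fails for
unrestricted NCPO.

\section{Superposition}\label{sec:sup}

By Theorem~\ref{thm:nogo}, the closure point order cannot be plugged
into $\lambda$-superposition as it stands. We show that a calculus
which superposes only at base types can use it. The treatment of
variable-headed terms follows~\cite{B+21}, and the idea of making
extensionality witnesses small is taken from~\cite{BBHW25}.

Clauses consist of literals $s \approx t$ and $s \not\approx t$ between
terms of the same base type, and may contain variables of all types. We
assume that $\xF$ has a constant of each base type. Close the set of
argument types of the symbols in $\xF$ under taking argument types. For
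each function type $T = T_1 \to \cdots \to T_n \to a$ in this finite
set, add symbols $\m{diff}_{T,j} : T \to T \to T_j$, and write
$\bar d(F,G)$ for the list of the terms $\m{diff}_{T,j}\,F\,G$. For each
old or new symbol $h$ and each of its arguments of function type, we
have the \emph{congruence clause}
\[
F\,\bar d(F,G) \not\approx G\,\bar d(F,G) \ \lor\
h\,x_1 \cdots F \cdots x_n \approx h\,x_1 \cdots G \cdots x_n .
\]
Every standard model can be expanded to a model of these clauses by
letting $\m{diff}$ choose arguments on which $F$ and $G$ differ.

To extend $\succ$, we compute values after replacing $\m{diff}_{T,j}$
by $\lambda F G.\,\theta^0_{T_j}$, and break ties by the codes of the
original terms. The result is a decidable well-order. The proof of
Theorem~\ref{thm:main} gives (O1)--(O3) for all contexts whose hole is
not inside the first two arguments of a $\m{diff}$ symbol.

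A position is \emph{first-order} if it is reached through base-type
arguments of function symbols only. We write $C\langle u\rangle$ for a
clause with $u$ at such a position. A ground term $h\,\bar u$ of base
type can be read as a first-order term, by making the arguments of
function type part of the symbol. Under this reading, $\succ$ is a
ground-total simplification order. We may therefore use the ground
superposition calculus of Bachmair and Ganzinger~\cite{BG94}, with its
usual ordering restrictions. In particular, side premises are smaller
than main premises. A ground inference is \emph{redundant} for a set of
ground clauses if its conclusion follows, in first-order logic, from
members smaller than its main premise. We use their theorem that a set
for which all inferences are redundant has a model unless it contains
the empty clause.

Our calculus has four rules, where $\m{CSU}$ denotes a complete set of
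unifiers.
\begin{gather*}
\frac{D \lor t \approx t' \qquad C\langle u\rangle}
{(D \lor C\langle t'\rangle)\sigma}\ \sigma \in \m{CSU}(t,u)
\qquad
\frac{D \lor t \approx t' \qquad C\langle u\rangle}
{(D \lor C\langle z\,t'\rangle)\sigma}\ \sigma \in \m{CSU}(z\,t,u)
\\[1mm]
\frac{C \lor s \not\approx s'}{C\sigma}\ \sigma \in \m{CSU}(s,s')
\qquad
\frac{C \lor s' \approx t' \lor s \approx t}
{(C \lor t \not\approx t' \lor s \approx t')\sigma}\
\sigma \in \m{CSU}(s,s')
\end{gather*}
In the first rule $u$ is headed by a function symbol. In the second,
$z$ is fresh and $u$ is headed by a variable, but $u$ is not a variable
that occurs in $C$ only at first-order positions. All rules are sound.

A set $N$ is \emph{saturated} if, for every inference from $N$, each of
its ground instances that is an inference of the ground calculus is
redundant for the ground instances of $N$. By
Lemma~\ref{lem:ncpo}(ii), NCPO can be used to discard inferences. For
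example, a superposition with $t'\sigma >_\tau t\sigma$ has no such
ground instance.

\begin{theorem}\label{thm:complete}
A saturated set $N$ that contains the congruence clauses and not the
empty clause has a Henkin model.
\end{theorem}

\begin{proof}
We first show that all ground inferences from ground instances of $N$
are redundant. Equality resolution and equality factoring lift
directly. Consider a superposition from $(D \lor t \approx t')\eta$
into $C\eta$. If it takes place at a first-order position of $C$ that
carries a function symbol, it is an instance of the first rule.
Otherwise it takes place at or below a variable-headed term $u$ at a
first-order position, so $u\eta = B[t\eta]$ for some context $B$. If
the second rule applies to $u$, we obtain an instance of it by mapping
$z$ to $\lambda y.B[y]$. In the remaining case $u$ is a variable that
occurs only at first-order positions. Let $\eta'$ be $\eta$ with
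$u\eta' = B[t'\eta]$. The conclusion follows from the side premise and
$C\eta'$, and both are smaller than $C\eta$.

Hence the ground instances of $N$ hold in the quotient of the ground
terms of base type by some first-order congruence $\sim$. Extend $\sim$
to a logical relation. We claim that every ground term $h\,\bar w$ with
a constant head is related to itself, by induction on its type. We must
show $h\,\bar w\,\bar u \sim h\,\bar w\,\bar u'$ for
$\bar u \sim \bar u'$, and we change one argument at a time. At base
types this is congruence. If $u \sim u'$ have function type then the
terms $\bar d(u,u')$ are related to themselves by the induction
hypothesis. So $u\,\bar d(u,u') \sim u'\,\bar d(u,u')$, and a
congruence clause applies.

By the basic lemma, $\sim$ is reflexive, and hence an equivalence
relation at every type. The quotient is a Henkin model in which every
element is denoted by a ground term. It therefore satisfies $N$. \qed
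\end{proof}

The point of the order is that equations oriented by NCPO can be used
for simplification. The next theorem allows a clause to be deleted
after it has been rewritten.

\begin{theorem}\label{thm:demod}
Let $\ell \to r$ be a rule with $\ell >_\tau r$. Let $s$ rewrite to
$s'$ with this rule, at a position that is neither below a free
variable nor inside the first two arguments of a $\m{diff}$ symbol.
Suppose the displayed occurrence of $s$ in $C\langle s\rangle$ is not a
side of a positive literal. Then every ground instance of
$C\langle s\rangle$ follows in first-order logic from smaller ground
instances of $C\langle s'\rangle$, of $\ell\,\bar x \approx r\,\bar x$,
and of the congruence clauses.
\end{theorem}

\begin{proof}
Such steps are preserved by instantiation, so we may assume that
everything is ground. By (O3), $s \succ s'$, and so
$C\langle s'\rangle$ is smaller than $C\langle s\rangle$. We show that
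$s \approx s'$ follows from instances of the other clauses in which one
side of a positive literal is at most $s$ and all other sides are below
$s$. By the assumption on the occurrence of $s$, these instances are
smaller than $C\langle s\rangle$.

We use induction on the number of heads above the rewrite position. At
the root, $s \approx s'$ is itself an instance of
$\ell\,\bar x \approx r\,\bar x$. Otherwise the step changes an
argument $u$ of $s$ into $u'$. If $u$ has base type, we apply the
induction hypothesis and congruence. If not, $u\,\bar d(u,u')$ rewrites
to $u'\,\bar d(u,u')$ by a step of the same kind with fewer heads above
it. After the $\m{diff}$ symbols are replaced, $u\,\bar d(u,u')$ has
value $m(u) < \val{s}$. So the induction hypothesis and one congruence
clause complete the proof. \qed
\end{proof}

\section{Conclusion}

We showed that NCPO with flat parameters is part of a decidable
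well-order on ground terms of base type. The restriction to base types
is necessary, and none of the three flatness conditions can be removed.
Thus one order can prove termination of recursive higher-order
definitions and direct a complete superposition calculus. In that
calculus such definitions act as simplification rules, which the term
orders of $\lambda$-superposition cannot achieve in general.

Several questions remain. Flatness is sufficient, but it need not be
necessary for an individual signature. Our counterexample with
accessible functional arguments uses symbols in both directions between
two base types, and we do not know whether a total extension exists
when such cycles are excluded. We have not treated polymorphism or
analyzed the cost of comparing terms. Finally, the calculus has not
been implemented. Its congruence clauses and its second rule are
prolific, and the techniques of~\cite{BBHW25} may help to restrict them.

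\appendix

\section{Remaining Proofs}

\begin{proof}[of Lemma~\ref{lem:vector}]
We compute $K(u)$ symbolically. A \emph{template} is like a term in
$\xG$, except that each superscript is $0$ or a \emph{vector variable}
$x,y,\dots$. Every term in $\xG$ is an instance of a template.

\smallskip\noindent\emph{Expressions.}
The expressions of sort $i \geq 0$ are
\[
0, \qquad x_i, \qquad e \vee e', \qquad \psi_i(d,e),
\]
where $e$ and $e'$ have sort $i$ and $d$ has sort $i+1$. For $i \geq 1$
we also allow
\[
\textstyle\sup_\xi e \qquad\text{and}\qquad E(\rho_h(p_1,\dots,p_n)+1).
\]
Here $\xi$ is a variable ranging over $\Omega$, and each $p_j$ is such a
variable or an expression of sort $0$. Expressions of sort $0$ must not
contain free variables $\xi$. The \emph{parameters} of an expression of
positive sort are its maximal subexpressions of sort $0$. Expressions
are evaluated in the obvious way and are weakly increasing in all
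variables. By Lemma~\ref{lem:sup}(i), an expression of positive sort is
a uniform function of its parameters and of the variables outside them.

The \emph{spine} of $e$ consists of the subexpressions reached from the
root through $\vee$, $\sup$ and second arguments of $\psi_i$. Their
values are at most that of $e$. If $e$ has sort $i$ then $\spn(e)$ is
the set of vector variables $x$ with $x_i$ on the spine. An expression
is \emph{well-formed} if, in each subexpression $\psi_i(d,e)$, we have
$\spn(d) \subseteq \spn(e)$ and, for $i = 0$, every parameter of $d$ is
a subexpression of $e$. Well-formed expressions have three properties.
\begin{enumerate}[(W1)]
\item If $e$ has positive sort and $x \notin \spn(e)$ then $x$ occurs
in $e$ only inside parameters.
\item If $e$ has sort $0$ then each of its subexpressions of sort $0$
occurs on its spine, and each vector variable in $e$ belongs to
$\spn(e)$.
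\item In $\psi_0(d,e)$ we have $d^* \leq e$ under every valuation.
\end{enumerate}
Property (W1) follows by induction on $e$, and (W2) by induction using
(W1). For (W3), every coefficient of $d$ comes from a parameter, which
is at most $e$, or from some $y_j$ with $y \in \spn(e)$, where
$y_j^* \leq y_0 \leq e$.

A sequence $(K_0,K_1,\dots)$, almost everywhere $0$, is \emph{coherent}
if each $K_i$ is well-formed of sort $i$ and has no free $\xi$,
$\spn(K_{i+1}) \subseteq \spn(K_i)$, and all parameters of
$K_1,K_2,\dots$ are subexpressions of $K_0$. Coherent sequences are
closed under $\vee$, and their values are vectors by the argument for
(W3).

By induction on the size of a template $u$ we construct a coherent
sequence $K(u)$ whose value has the required properties under every
valuation. It will contain $x_j$ only if $u$ contains some
$\theta^x_T$ with $j \leq \lev(T)$.

\smallskip\noindent\emph{Base type.}
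Let $u = h\,u_1 \cdots u_n$. Let $a$ be the join of the $K(u_j)$ and,
if $h = \theta^x_T$, of $x|_{\lev(T)}$. By the induction hypothesis,
the conditions of Definition~\ref{def:value} say that $a \ll \gamma$
and $\rk(\gamma) \geq \rho$, where
$\rho = \rho_h(K(u_1)_0,\dots,K(u_n)_0)$. Since $\rho^* \leq a_0$,
Lemma~\ref{lem:points}(ii) shows that the least such point exists and
is $\pt{a}{\rho}$. This proves \eqref{eq:value}. If $a_i = 0$ for
$i > k$, this point is the value of
\[
e = \psi_0(\psi_1(\cdots \psi_k(E(\rho+1),a_k) \cdots, a_1),a_0),
\]
which is well-formed because $a$ is coherent. We put
$K(u) = (e,0,0,\dots)$.

\smallskip\noindent\emph{Function type.}
Let $u$ have level $k \geq 1$. Take a fresh vector variable $x$ and let
$e = K(u\,\theta^x)_0$. The argument types of $u$ have level below $k$,
so $x_j$ occurs in $e$ only for $j < k$. We define an operator
$\partial$ from sort $i$ to sort $i+1$ by
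\begin{gather*}
\partial(g \vee g') = \partial g \vee \partial g', \qquad
\textstyle\partial \sup_\xi g = \sup_\xi \partial g,\\
\partial\,\psi_i(d,g) = d \vee \partial g \quad\text{if } x \in \spn(g),
\end{gather*}
and $\partial g = 0$ in all other cases. Let $e^0 = e$ and
$e^{i+1} = \partial e^i$. Since $x_k$ does not occur, $e^{k+1}$ has
value $0$. For $g$ of positive sort, let $\hat g$ arise by replacing
every parameter that contains $x$ by a fresh variable $\zeta$, and then
every remaining $x_j$ by $0$. We define $K(u) = (K_0,K_1,\dots)$ by
\[
K_0 = e[x := 0], \qquad
K_i = \textstyle\sup_\zeta \widehat{e^i} \ \ (1 \leq i \leq k), \qquad
K_i = 0 \ \ (i > k).
\]
This sequence is coherent. Indeed,
$\spn(\partial g) \subseteq \spn(g)$ for well-formed $g$, and the
replacements just delete $x$ from every set $\spn(\cdot)$. The
remaining parameters are subexpressions of $e$ without $x$, and hence
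subexpressions of $K_0$. Clearly $K_0$ has value $m(u)$.

Fix values for the other vector variables and a point
$\gamma = \pt{a}{\rho}$. We write $g(b)$ for the value of $g$ at
$x = b$. Call $g$ of sort $i$ \emph{bounded} if $g(b) < \gamma_i$ for
all $b \ll \gamma$ and all values of its free variables $\xi$. By
Lemma~\ref{lem:sup}(ii), $\sup_\xi g$ is bounded if and only if $g$ is.
We have $u \in P_\gamma$ if and only if $e$ is bounded. It remains to
show that this is equivalent to $K(u) \ll \gamma$.

Suppose $e$ is bounded. We show by induction on $g$ that $\partial g$
is bounded whenever $g$ is. The only nontrivial case is
$g = \psi_i(d,g')$ with $x \in \spn(g')$, where we must show that $d$
is bounded. Assume $d(b) \geq \gamma_{i+1}$ for some $b \ll \gamma$,
and let $c = b \vee a \ll \gamma$. Then $g'(c) \geq c_i \geq a_i$, so
\[
g(c) \geq \psi_i(\gamma_{i+1},a_i) = \gamma_i ,
\]
a contradiction. Hence all $e^i$ are bounded. In particular
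$K_0 = e(0) < \gamma$. Now let $1 \leq i \leq k$ and
$\xi_0 = \psi(0,a_0)$. This is an $\varepsilon$-number with
$\gamma_i^* \leq a_0 < \xi_0 < \gamma$, so
$b = (\xi_0,0,\dots) \ll \gamma$. By (W2), every parameter containing
$x$ has value at least $\xi_0$ at $b$. So the value of $\widehat{e^i}$
at $\zeta = \xi_0$ is at most $e^i(b) < \gamma_i$.
Lemma~\ref{lem:sup}(iii) yields $K_i < \gamma_i$.

Conversely, suppose $K(u) \ll \gamma$. We show that $e^i$ is bounded by
downward induction on $i$, starting from $e^{k+1}$. For $i \leq k$ we
show, by an inner induction, that every $g$ on the spine of $e^i$ is
bounded.
\begin{itemize}
\item Let $x \notin \spn(g)$ and $i = 0$. By (W2), $g$ does not contain
$x$, so it lies on the spine of $K_0$ and $g \leq K_0 < \gamma$.
\item Let $x \notin \spn(g)$ and $i \geq 1$. By (W1), $x$ occurs only
in parameters, and these have countable values. So $g(b)$ is at most
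the value of $\hat g$ at a sufficiently large $\zeta$, which is at most
$K_i < \gamma_i$.
\item Let $x \in \spn(g)$. The cases of $x_i$, joins and suprema are
immediate. If $g = \psi_i(d,g')$ then $g'$ is bounded by the inner
induction hypothesis. Moreover $d$ lies on the spine of $e^{i+1}$ and
is therefore bounded. So $g$ is bounded by Lemma~\ref{lem:points}(i)
and (W3).
\end{itemize}
This proves the equivalence.

Finally, the construction of $K(u)$ is effective. If all superscripts
in $u$ are $0$ then $K(u)$ has no vector variables. We evaluate it from
the inside out, using uniformity for the positive sorts and (W3) to
form notations $\psi(\delta,\beta)$ at sort $0$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:ncpo}]
We begin with an observation:
\begin{equation}\label{eq:sub}
s \rhd_0 t \ \text{ implies }\ m(s\sigma) \geq \val{t\sigma},
\text{ strictly if $s$ has base type.}
\end{equation}
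This follows by induction on the path to $t$. At an abstraction we map
the bound variable to a test constant with superscript $0$, which does
not affect $t\sigma$. At a term headed by a function symbol, the path
continues in an argument $u$, and
$m(u\sigma) < \val{s\sigma\,\theta^0}$ by Definition~\ref{def:value}.

We prove (i)--(iii) simultaneously, for all $\sigma$ and $\bar v$, by
induction on the derivation. Put $\mu(u) = \Omega \cdot w(u) + m(u)$.
By Lemma~\ref{lem:types}, \eqref{eq:sub} and (ii), every premise of the
form $s' >_\tau t'$ or $s' \rhd_0 \cdot \geq_\tau t'$ satisfies
$\mu(s'\sigma) > \mu(t'\sigma)$.

\smallskip\noindent\emph{Left-hand sides headed by a symbol $f$.}
Here (ii) and (iii) follow from (i). For (ii), the terms $t\sigma$ and
$\bar v$ all belong to $P_\gamma$ for $\gamma = \val{s\sigma\,\bar v}$,
and Lemma~\ref{lem:closure}(i) applies. For (iii), let $b \ll \gamma$
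and $\gamma' = \val{s\sigma\,\theta^b} < \gamma$. By (i),
$t\sigma \in P_{\gamma'}$. By Lemma~\ref{lem:types}, the test constants
in $t\sigma\,\theta^b$ are among the arguments in $s\sigma\,\theta^b$,
so they belong to $P_{\gamma'}$ too. Hence
$\val{t\sigma\,\theta^b} < \gamma' < \gamma$.

To prove (i), let $\gamma = \val{s\sigma\,\bar v}$. All arguments of
$f$ in $s\sigma\,\bar v$ belong to $P_\gamma$, and
$\rk(\gamma) > \Omega$. By Lemma~\ref{lem:closure}(ii,iii), a term
$g\,\bar u$ with $\bar u$ in $P_\gamma$ belongs to $P_\gamma$ provided
that
\begin{equation}\label{eq:rank}
\rho_g(m(\bar u),\bar p) < \rk(\gamma) \quad\text{for all values }
\bar p \text{ of the remaining arguments.}
\end{equation}
\begin{itemize}
\item[\C{\xF{\rhd}}] Let $t_i \unrhd_0 t' \geq_\tau t$. We have
$t_i\sigma \in P_\gamma$, so $t'\sigma \in P_\gamma$ by
\eqref{eq:sub}. We are done if $t' = t$. If $t'$ has base type then so
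has $t$, and (ii) applies. Otherwise $t' = t_i$ has function type, so
$f$ is big by (F3), and (iii) applies.
\item[\C{\xF{=}}] The arguments of $t\sigma$ belong to $P_\gamma$ by
the induction hypothesis. The first digits of the two ranks agree. The
status comparison gives a lexicographic or multiset decrease of the
$\mu$-values, so \eqref{eq:rank} holds.
\item[\C{\xF{\succ}}] As before, with a decrease in the first digit.
\item[\C{\xF@}] Use the induction hypothesis and
Lemma~\ref{lem:closure}(i).
\item[\C{\xF\lambda}] Apply the induction hypothesis to
$\sigma[z \mapsto v']$ for each $v' \in P_\gamma$. This does not change
$s\sigma$. Conclude by Lemma~\ref{lem:closure}(iii).
\item[\C{\xF\mathcal{V}}] This holds by the assumption on $\sigma(X)$.
\end{itemize}
In the next four cases $s = s'\,u$ and $s >_\tau t$. The symbol $f$ is
big by (F3), and $u\sigma \in P_\gamma$. So $u \geq_\tau t'$ implies
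$t'\sigma \in P_\gamma$ by (iii). Also $s' >_\tau t'$ implies
$t'\sigma \in P_\gamma$, by (i) with the arguments $u\sigma,\bar v$.
\begin{itemize}
\item[\C{@{\rhd}}] If $s' \geq t$ then $s' >_\tau t$, because
$\tau(s') \succ_\xT \tau(s) \succeq_\xT \tau(t)$. So both alternatives
are covered by the remarks just made.
\item[\C{@{=}}] If $t = s'\,u'$ with $u > u'$ then $u >_\tau u'$. Hence
$u'\sigma \in P_\gamma$ and $\mu(u'\sigma) < \mu(u\sigma)$. All earlier
digits of the two ranks agree, so \eqref{eq:rank} holds. In the other
alternative, both parts of $t\sigma$ belong to $P_\gamma$, and
Lemma~\ref{lem:closure}(i) applies.
\item[\C{@\lambda}] Here $t = \lambda y.v$ and
$\tau(t) \succ_\xT \tau(v)$, so $s >_\tau v[y/z]$. Proceed as for
\C{\xF\lambda}.
\item[\C{@\m{s}}] Proceed as for \C{\xF{\succ}}, since big symbols have
larger first digits than small ones.
\end{itemize}

\noindent\emph{Abstractions as left-hand sides.}
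Let $s = \lambda x.s' >_\tau t$. We prove (ii) and (iii). In (iii) we
have $\rk(\gamma) > \Omega$.
\begin{itemize}
\item[\C{\lambda{\rhd}}] By Lemma~\ref{lem:types}, $w(t) < w(s)$, so
(ii) is vacuous. For (iii), let
$\sigma' = \sigma[z \mapsto \theta^0_{\tau(x)}]$. Then
$s'[x/z]\sigma' = s\sigma\,\theta^0_{\tau(x)} \in P_\gamma$ by
Lemma~\ref{lem:closure}. Hence $t\sigma = t\sigma' \in P_\gamma$, by
equality or by the induction hypothesis.
\item[\C{\lambda\eta}] Since $s$ is not an $\eta$-redex, the premise is
strict: $s'[x/z] >_\tau t\,z$. For (ii), apply the induction hypothesis
with $z \mapsto v_1$. For (iii), apply it with $z \mapsto v'$ for each
$v' \in P_\gamma$, and use Lemma~\ref{lem:closure}(i,iii).
\item[\C{\lambda{=}}] By Lemma~\ref{lem:types}, the premise satisfies
the type check. Proceed as in the previous case.
\item[\C{\lambda{\neq}}] The first argument types of $s$ and $t$
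differ, so $w(t) < w(s)$ by Lemma~\ref{lem:types} and (ii) is vacuous.
The premise satisfies the type check as in \C{@\lambda}. For (iii),
apply the induction hypothesis with $z \mapsto v'$ for each
$v' \in P_\gamma$, and use Lemma~\ref{lem:closure}(iii).
\item[\C{\lambda\m{s}}] By (F3), $t$ has base type, so (ii) is vacuous.
For (iii), the arguments of $t\sigma$ belong to $P_\gamma$ by the
induction hypothesis. As $\gamma$ is the value of a term headed by a
big symbol, Lemma~\ref{lem:closure}(ii) applies. \qed
\end{itemize}
\end{proof}

\end{document}
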